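# Scheduling Precedence-Constrained Jobs with Unknown and Predicted Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In speed-robust scheduling, jobs are packed into $m$ bags before the speeds of $m$ machines are known, and each bag must later run on one machine. Constant approximations are known for independent jobs, with and without predictions. We study non-preemptive jobs with precedence constraints and show that the optimal guarantee is no longer constant.

When speeds are $0$ or $1$, so that only the number of machines is unknown, the optimal robustness is $\Theta(\log m/\log\log m)$. For this case we characterize, up to constant factors, every achievable way in which the approximation ratio can depend on the number of machines. With a predicted number of machines, it follows that consistency $\gamma$ costs robustness $\Theta(\log m/\log 2\gamma)$, and that a ratio $O(g(\eta))$ in the prediction error $\eta$ is achievable if and only if $\sum_\ell 1/g(2^\ell)$ converges. For arbitrary speeds, we give a deterministic polynomial-time $O(\log m\log\log m)$-robust algorithm, which is optimal up to a factor $O((\log\log m)^2)$. The lower bounds are unconditional and hold for randomized algorithms on series-parallel instances.

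## 1 Introduction

A computation is often divided into pieces before anyone knows which machines will execute it. Stein and Zhong [17] modeled this as a two-stage problem: jobs are packed into $m$ bags, and the bags are then assigned to an unknown number of identical machines. They obtained a $(5/3+\epsilon)$-approximation of the makespan. Eberle et al. [5] allowed arbitrary unknown speeds, named the problem *speed-robust scheduling*, and obtained $2-1/m$. Later work improved the bound for equal-size jobs [15] and treated total completion time [2].

Balkanski, Ou, Stein and Wei [1] brought this problem into the framework of *algorithms with predictions* [13]. There, an algorithm is judged by its ratio when the prediction is correct, its *consistency*, and by its ratio in the worst case, its *robustness*. Given predicted speeds, they achieve consistency $1+\alpha$ and robustness $2+2/\alpha$. Given a predicted number of identical machines, they achieve consistency $1+\epsilon$ and robustness $2(1+\epsilon)$.

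All of these results concern independent jobs, although the motivating computations, such as MapReduce pipelines, have dependencies. With a known machine environment, dependencies are well studied. List scheduling is a $2$-approximation on identical machines [8]. On related machines, Chudak and Shmoys [3] gave an $O(\log m)$-approximation, which Li [11] improved to $O(\log m/\log\log m)$. These algorithms use their knowledge of the machines to place each job individually.

In this paper, we study speed-robust scheduling with precedence constraints. The bags now form a static mapping of a task graph to $m$ virtual processors. Balancing their total sizes is not enough, because a long job can occupy a machine while an urgent job on the same machine waits. Our question is:

> *How well can one fixed packing of a task graph perform on all machine environments, and how much can a prediction improve it?*

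To our knowledge, no guarantee was known beyond the factor $m$ obtained by using a single bag.

**Our results.** The first result locates the optimal robustness.

**Theorem (Corollary 1 and Theorem 2 restated).** *With precedence constraints and speeds in $\{0,1\}$, the optimal robustness is $\Theta(\log m/\log\log m)$. For arbitrary speeds, there is a deterministic polynomial-time $O(\log m\log\log m)$-robust algorithm.*

The second bound is within $O((\log\log m)^2)$ of Li's guarantee, which requires known speeds and has no bag constraint.

For speeds in $\{0,1\}$, we determine all achievable guarantees. Suppose that we ask for ratio $c_i\ge 1$ whenever the number of available machines lies in $[2^i,2^{i+1})$.

**Theorem (Theorem 3 restated).** *Up to absolute constant factors, the ratios $c_0,\dots,c_{\lfloor\log m\rfloor}$ are simultaneously achievable if and only if*
$$\sum_i \frac1{c_i}\;\le\;\min_i\,\log\frac{2m\,c_i}{2^i}.$$

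This gives tight answers to the two standard questions about a predicted number of machines. We also obtain two complementary results.

- Consistency $O(\gamma)$ is achievable with robustness $O(\log m/\log 2\gamma)$, and this is optimal (Corollary 2). In particular, constant consistency costs a factor $\Theta(\log\log m)$ in robustness.
- If the prediction is wrong by a factor $\eta$, a ratio $O(\log^{1+\epsilon}2\eta)$ is achievable, but $O(\log 2\eta)$ is not (Corollary 3).
- For speeds in $\{0,1\}$, the upper bounds extend to release dates and to objectives such as weighted completion time (Proposition 1).
- If jobs can be preempted, robustness $3$ is achievable for speeds in $\{0,1\}$ (Proposition 2). The logarithmic loss therefore comes from the combination of dependencies and non-preemption.

| Setting | Lower bound | Upper bound |
|---|---|---|
| General speeds | $\Omega(\log m/\log\log m)$ | $O(\log m\log\log m)$ |
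| $\{0,1\}$ speeds | $\Omega(\log m/\log\log m)$ | $O(\log m/\log\log m)$ |
| $\{0,1\}$ speeds, $O(\gamma)$-consistent | $\Omega(\log m/\log 2\gamma)$ | $O(\log m/\log 2\gamma)$ |

*Table 1: Robustness with precedence constraints, for $1\le\gamma\le\log m/\log\log m$.*

We do not close the gap for general speeds, and our results with predictions concern speeds in $\{0,1\}$. The lower-bound instances have size exponential in $m$. We have not optimized constants.

**Technical overview.** The lower bound uses a tree of jobs in which every job can run in parallel with its much shorter descendants. In a good schedule, a typical job runs throughout the execution of some of its subtrees. Those subtrees cannot contain any bag assigned to that job's machine. Along a random root-to-leaf path, each machine count $2^i$ thus reveals $\Omega(1/c_i)$ bits about the bags that appear later. An entropy potential shows that these contributions add up, and that their total is at most logarithmic. Jobs on many size scales also underlie the lower bounds for job shops [6, 14], and scheduling with a prescribed assignment is studied in [4]. There the assignment is part of the input, whereas we must rule out every assignment.

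For general speeds, we first sort the jobs into classes according to how much parallelism they tolerate. This uses the threshold rounding of the time-cost trade-off LP from [16]. Within a class, bags are binary strings, and a machine receives all strings with a given prefix, whose length depends on its speed. We name the bags so that jobs with a long common prefix start far apart. As in the analysis of [3], the final bound is a path term plus a sum of load terms.

For speeds in $\{0,1\}$, we fix one list schedule for each scale and realize all of them with the same bags. The tool is a random hitting set for combinatorial rectangles, an object studied in [12].

## 2 Preliminaries

An instance consists of jobs with sizes $p_v>0$, a partial order $\prec$ on the jobs, and an integer $m\ge4$. Let $W$ be the total size and $D$ the largest total size of a chain. We write $\log$ for $\log_2$ and set $K=\lfloor\log m\rfloor$.

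In the *partitioning stage*, the jobs are divided into $m$ possibly empty bags. In the *scheduling stage*, speeds $s_1\ge\dots\ge s_m\ge0$ with $s_1>0$ are revealed. We write $S(w)=s_1+\dots+s_w$.

Job $v$ occupies machine $i$ for one half-open interval of length $p_v/s_i$. If $u\prec v$, then $v$ cannot start before $u$ completes. A schedule *respects the bags* if all jobs of each bag run on the same machine. Jobs of different bags may alternate on a machine. The *ratio* of an algorithm is its makespan divided by $\mathrm{opt}$, the optimal makespan without the bag constraint. An algorithm is *$\beta$-robust* if its ratio never exceeds $\beta$. For randomized algorithms, we use the expected ratio.

In the *$\{0,1\}$-speed case*, $k\in\{1,\dots,m\}$ machines have speed $1$ and the others have speed $0$. We write $\mathrm{opt}_k$ for the optimum. Graham [8] showed that list scheduling on $k$ such machines has makespan at most $W/k+D$. Hence
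$$\max\{W/k,\,D\}\;\le\;\mathrm{opt}_k\;\le\;W/k+D.\tag{1}$$
The partitioning stage may receive a prediction $\hat k\in\{1,\dots,m\}$, whose error is $\eta=\max\{k/\hat k,\hat k/k\}$. An algorithm is *$\gamma$-consistent* if its ratio is at most $\gamma$ when $k=\hat k$.

A *profile* is a vector $c=(c_0,\dots,c_K)$ with all $c_i\ge1$. An algorithm *achieves* $c$ if, on every instance and for every $k$, its ratio on $k$ machines is at most $c_{\lfloor\log k\rfloor}$. Define
$$H(c)=\sum_{i=0}^K\frac1{c_i},\qquad \Lambda(c)=\min_{0\le i\le K}\log\frac{2m\,c_i}{2^i}\;\ge\;1 .$$

## 3 No Partition Is Good at Every Scale

We prove the following lower bound, which places no restriction on running time.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. If a possibly randomized algorithm has ratio at most $c_i$ on $2^i$ machines, for every instance and every $i\le K$, then $H(c)\le C_0\Lambda(c)$.*

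**The instance.** Let $L=2^j\le m$ and $B=8L$. The jobs of $\mathcal T_L$ are the nodes of a complete ordered $B$-ary tree with depths $0,\dots,L-1$. A node at depth $t$ has size $B^{-t}$. We set $u\prec v$ if neither node is an ancestor of the other and $u$ lies to the left of $v$. Thus each job is in parallel with the series composition of its children's subtrees, and the order is series-parallel.

Every level has total size $1$, so $W=L$. Associate the nodes with the $B$-adic subintervals of $[0,1)$ in the natural way. A chain corresponds to disjoint intervals, so $D=1$. By (1), $\mathrm{opt}_k\le 2L/k$ for $k\le L$.

Fix any partition of $\mathcal T_L$ into $m$ bags, and let $\chi(v)$ be the bag of $v$. For each $i\le j$, fix a schedule $\Sigma_i$ on $2^i$ machines that respects the bags and has ratio at most $c_i$. Let $\pi_i(b)$ be the machine of bag $b$ in $\Sigma_i$.

A job $v$ *covers* a child $u$ in $\Sigma_i$ if every job in the subtree of $u$ is processed within the processing interval of $v$. In that case,
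$$\text{no job in the subtree of $u$ belongs to a bag $b$ with }\pi_i(b)=\pi_i(\chi(v)).\tag{2}$$
Call $i$ *active* if $2^i\ge16c_i$. For active $i$, set
$$\theta_i=\frac{2^i}{128\,c_iL},$$
and call a job *$i$-good* if it covers at least $\theta_iB$ children in $\Sigma_i$. We first show that most jobs are good.

**Lemma 1.** *For active $i$, a uniformly random root-to-leaf path contains in expectation at most $L/4$ jobs that are not $i$-good.*

*Proof.* Job $v$ lies on the path with probability $p_v$, so we bound the total size of the jobs that are not $i$-good. Let $r=\lfloor 2^i/(16c_i)\rfloor\ge1$. Call a running job *low* at a given time if fewer than $r$ of its proper descendants are running.

Jobs that run at the same time are incomparable, so they lie on one root-to-leaf path. At most $r$ of them are low. The makespan is at most $2c_iL/2^i$, so the total work done on low jobs is at most $L/8$. Hence the jobs that are low for more than half of their execution have total size at most $L/4$.

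Let $v$ be any other job. While $v$ runs, at least $rp_v/2$ work is done on its proper descendants. The subtrees of its children are executed in disjoint time spans, and each has total size at most $Lp_v/B=p_v/8$. So at least $4r$ of these spans meet the interval of $v$, and all but two are contained in it. Thus $v$ covers at least $4r-2\ge2r\ge\theta_iB$ children. ∎

To measure the effect of (2), we use the function $\psi(x)=x\ln(eA/x)$, with $\psi(0)=0$, for a parameter $A\ge1$. It is nonnegative, increasing and concave on $[0,A]$.

**Lemma 2.** *If a random variable $Z\in[0,A]$ has mean $\mu$ and is zero with probability at least $\theta$, then $\mathbb E\,\psi(Z)\le\psi(\mu)-\theta\mu$.*

*Proof.* We may assume $\mu>0$. Let $\rho=\Pr[Z>0]\le1-\theta$. Jensen's inequality, conditioned on $Z>0$, gives
$$\mathbb E\,\psi(Z)\le\rho\,\psi(\mu/\rho)=\psi(\mu)+\mu\ln\rho\le\psi(\mu)-\theta\mu. \qquad∎$$

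The next lemma combines all scales.

**Lemma 3.** *There is an absolute constant $C_1$ such that $\sum_{i=0}^j1/c_i\le C_1\log(2mc_j/L)$.*

*Proof.* If $j$ is not active, then $\log(2mc_j/L)\ge\max\{1,j-3\}$, and the sum is at most $j+1\le5\log(2mc_j/L)$. So assume that $j$ is active.

*Selecting scales.* Scan the active indices $i\le j-3$ in increasing order. Select the first one, and then select $i$ whenever $\theta_i$ is at least twice its value at the last selected index. Let $I$ be the selected set, which may be empty.

If $i$ is skipped and $i_0$ was the last selected index, then $1/c_i<2^{i_0+1-i}/c_{i_0}$. These terms sum to at most $2/c_{i_0}$. An inactive index has $1/c_i<16/2^i$, and the three largest indices contribute at most $3$. Therefore
$$\sum_{i=0}^j\frac1{c_i}\le35+3\sum_{i\in I}\frac1{c_i}.\tag{3}$$

*The potential.* Call the $j$-good jobs *marked*, and let $A=1/\theta_j=128c_j$. Let $f_v(b)$ be the expected number of marked jobs of bag $b$ on a uniformly random path from $v$ down to a leaf, including $v$. Let $\bar f_v(b)$ be the average of $f_u(b)$ over the children $u$ of $v$, or $0$ if $v$ is a leaf.

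We claim that $f_v(b)\le A$, by induction from the leaves. If $v$ is marked and $\chi(v)=b$, then by (2) at least a $\theta_j$ fraction of its children have $f_u(b)=0$. So $f_v(b)\le1+(1-\theta_j)A=A$. In every other case, $f_v(b)=\bar f_v(b)\le A$.

Define $\Psi(v)=\sum_b\psi(f_v(b))\ge0$. The values $f_{\rm root}(b)$ sum to at most $L$. By concavity and monotonicity,
$$\Psi({\rm root})\le m\,\psi(L/m)=L\ln(eAm/L).\tag{4}$$

*The drop in potential.* Let $\theta(v,b)$ be the largest $\theta_i$ over all $i\in I$ such that $v$ is $i$-good and $\pi_i(b)=\pi_i(\chi(v))$. Set it to $0$ if there is no such $i$. By (2), at least a $\theta(v,b)$ fraction of the children of $v$ have $f_u(b)=0$. Lemma 2 and $\bar f_v(b)\le f_v(b)$ show that a random child $u$ satisfies
$$\mathbb E\,\Psi(u)\le\Psi(v)-\sum_b\theta(v,b)\bar f_v(b).$$
Sum this along a uniformly random path $v_0,\dots,v_{L-1}$ and expand the definition of $\bar f$. We obtain
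$$\mathbb E\sum_{t<t'}\mathbf 1[v_{t'}\text{ is marked}]\;\theta(v_t,\chi(v_{t'}))\;\le\;\Psi({\rm root}).\tag{5}$$

*Counting collisions.* For $i\in I$, let $N_i$ be the number of jobs on the path that are both marked and $i$-good. Let $Y_i$ be the number of pairs of these jobs that share a machine in $\Sigma_i$. The values $\theta_i$ at least double along $I$, so the largest of any collection of them is at least half their sum. The left side of (5) is therefore at least $\frac12\sum_{i\in I}\theta_i\,\mathbb E\,Y_i$.

Lemma 1 gives $\mathbb E\,N_i\ge L/2$, and Cauchy–Schwarz gives $Y_i\ge\frac12(N_i^2/2^i-N_i)$. Since $N_i\le L$ and $2^i\le L/8$,
$$\mathbb E\,Y_i\ge\frac12\left(\frac{L^2}{4\cdot2^i}-L\right)\ge\frac{L^2}{16\cdot2^i}.$$
Combining this with (4) and (5) yields
$$\sum_{i\in I}\frac{L}{4096\,c_i}\le L\ln\frac{128e\,mc_j}{L}.$$
Together with (3) and $\log(2mc_j/L)\ge1$, this proves the lemma. ∎

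*Proof of Theorem 1.* Let $j$ attain the minimum in $\Lambda(c)$, and run the algorithm on $\mathcal T_{2^j}$. Let $X_i\ge1$ be the best ratio that its bags permit on $2^i$ machines, so $\mathbb E\,X_i\le c_i$. Lemma 3 applies to each outcome, with $X_i$ in place of $c_i$. Since $1/x$ is convex and $\log x$ is concave,
$$\sum_{i\le j}\frac1{c_i}\le\mathbb E\sum_{i\le j}\frac1{X_i}\le C_1\,\mathbb E\log\frac{2mX_j}{2^j}\le C_1\Lambda(c).$$
The remaining indices contribute at most $K-j\le\Lambda(c)$. ∎

## 4 The Algorithm

We now allow arbitrary speeds. The partitioning stage is given in Algorithm 1. Its first and last steps are specified in Lemmas 4 and 5.

> **Algorithm 1: Prefix-Partition**
>
> 1. Divide the jobs into classes $J_1,\dots,J_q$, with widths $w_t=2^{h_t}$ and budgets $U_t$ (Lemma 4).
> 2. Give each $v\in J_t$ the duration $p_vw_t/U_t$. Let $a_v$ be its earliest start time with these durations on unlimited machines.
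> 3. Order the jobs by $a_v$, breaking ties arbitrarily. Call this the *reference order*.
> 4. Apply Lemma 5 to each class $J_t$, in reference order, with $h=h_t$. Create one bag for each class and name.

### 4.1 The two subroutines

The first subroutine finds classes that are suitable for every speed vector.

**Lemma 4.** *Without knowing the speeds, one can compute in polynomial time a partition of the jobs into $J_1,\dots,J_q$, powers of two $w_1<\dots<w_q\le m/2$, and numbers $U_t>0$ such that:*

*(a) $U_{t+1}\ge2U_t$, and $J_t$ has total size at most $U_t$;*

*(b) every chain in $J_t$ has total size at most $U_t/w_t$;*

*(c) $U_t\le24\,S(w_t)\cdot\mathrm{opt}$ for every speed vector.*

*Proof.* Let $\bar w=2^{K-1}\in(m/4,m/2]$. For each power of two $w\le\bar w$, consider the linear program
$$\min\ \sum_vp_v\xi_v+w\Delta\quad\text{subject to}\quad\sum_{v\in\mathcal C}p_v(1-\xi_v)\le\Delta\ \text{ for all chains }\mathcal C,\qquad 0\le\xi_v\le1 .$$
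It is solvable in polynomial time, since a longest-path computation separates the constraints. Let $\Phi(w)$ be its value plus $wW/m$. Then $0<\Phi(w)\le\Phi(2w)\le2\Phi(w)$.

Let $F(w)$ be the set of jobs with $\xi_v\ge1/2$ in an optimal solution. Its total size is at most $2\Phi(w)$. Every chain disjoint from $F(w)$ has total size at most $2\Phi(w)/w$.

For any speeds, take an optimal schedule. Set $\xi_v=1$ for the jobs on the $w$ fastest machines and $\xi_v=0$ for the others. The former jobs have total size at most $S(w)\,\mathrm{opt}$. The latter run at speed at most $S(w)/w$, so $\Delta=S(w)\,\mathrm{opt}/w$ is feasible. Also $W\le S(m)\,\mathrm{opt}\le(m/w)S(w)\,\mathrm{opt}$. Hence $\Phi(w)\le3S(w)\,\mathrm{opt}$.

Set $w_1=1$. Let $w_{t+1}$ be the smallest power of two, at most $\bar w$, with $\Phi(w_{t+1})\ge2\Phi(w_t)$, for as long as one exists. Then $\Phi(w_{t+1})<4\Phi(w_t)$, and the last width satisfies $\Phi(\bar w)<2\Phi(w_q)$. Set $U_t=8\Phi(w_t)$, which gives (c) and $U_{t+1}\ge2U_t$.

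Put each job into $J_t$ for the smallest $t<q$ such that it belongs to $F(w_{t+1})$. Put all remaining jobs into $J_q$. For $t<q$, the total size of $J_t$ is at most $2\Phi(w_{t+1})\le U_t$. The total size of $J_q$ is at most $W\le4\Phi(\bar w)\le U_q$. This proves (a).

For $t\ge2$, the class $J_t$ is disjoint from $F(w_t)$, which gives (b). For $t=1$, (b) follows from (a). ∎

The widths are distinct powers of two, so $q\le K$ and $\sum_tw_t\le m$. Algorithm 1 therefore uses at most $m$ bags. By (b), each class contributes at most $1$ to the duration of any chain in Step 2. Thus
$$a_v+p_vw_t/U_t\le q\qquad\text{for all }v\in J_t.\tag{6}$$

The second subroutine gives the jobs of a class binary names and places them on a line. Let $\kappa=1+\frac12+\dots+\frac1K$. For a given $h<K$ and $d=0,\dots,h$, define
$$\delta_d=\frac1{4\kappa(h-d+1)},\qquad\lambda_d=2^d\delta_d .$$
Note that $\sum_d\delta_d\le1/4$.

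**Lemma 5.** *Given a sequence of jobs of total size $V$, one can compute in polynomial time a name in $\{0,1\}^h$ and a gap $\tau_v\ge p_v$ for each job, with the following properties. Let $x_v$ be the sum of the gaps of the jobs before $v$.*

*(a) $\sum_v\tau_v\le3V/2$.*

*(b) If $u$ comes before $v$ and their names agree in the first $d$ bits, then $x_v\ge x_u+\lambda_dp_u$.*

*Proof.* We first choose the positions. Once $x_u$ is fixed, define the *shadow* of $u$ by
$$\sigma_u(x)=\sum_{d=0}^h2^{-d}\,\mathbf 1[x_u\le x<x_u+\lambda_dp_u].$$
Its integral is $p_u\sum_d\delta_d\le p_u/4$.

Place the first job at $0$. If $v$ immediately follows $u$, let $x_v$ be the smallest $x\ge x_u+p_u$ at which the shadows of the jobs before $v$ sum to at most $1/2$. Set $\tau_u=x_v-x_u$. For the last job, the gap equals its size.

The waiting intervals $[x_u+p_u,x_v)$ are disjoint, and the total shadow exceeds $1/2$ on each of them. All shadows together have integral at most $V/4$. So the waiting intervals have total length at most $V/2$, which proves (a).

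Next, name the jobs in order of non-increasing size. When we reach $v$, each job already named forbids some names for $v$ through (b).

- A named job $u$ before $v$ in the sequence forbids a $2^{-d}$ fraction of the names for each $d$ with $x_v<x_u+\lambda_dp_u$. In total, these jobs forbid a fraction at most $\sum_{u\text{ before }v}\sigma_u(x_v)\le1/2$.
- The named jobs after $v$ in the sequence have size at least $p_v$. The $r$-th of them therefore has position at least $x_v+rp_v$. For each $d$, fewer than $\lambda_d$ of them lie before $x_v+\lambda_dp_v$. In total, these jobs forbid a fraction at most $\sum_d\lambda_d2^{-d}\le1/4$.

Some name remains available. Each pair of jobs is checked when the second of them is named, so (b) holds. ∎

### 4.2 Analysis of the algorithm

We describe the scheduling stage, prove that its schedule is feasible, and then bound the makespan.

Scale the revealed speeds so that $\max_tU_t/S(w_t)=1$. By Lemma 4(c), $\mathrm{opt}\ge1/24$. For each class, define
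$$T_t=S(w_t),\qquad Q_t=\tfrac13\sqrt{U_tT_t},\qquad R_t=\frac{Q_t}{192\,\kappa\,\ell_t},$$
where $\ell_t$ is the number of powers of two $z\le w_t$ with $S(z)>Q_t$. Since $U_t\le T_t$, we have $\sqrt2\,Q_t\le T_t/2$, and in particular $\ell_t\ge1$. By Lemma 4(a), $Q_{t+1}\ge\sqrt2\,Q_t$.

Call class $t$ *light* if $Q_t<8s_1$, and *heavy* otherwise. All bags of light classes go to machine $1$. A heavy class $t$ receives the machines
$$M_t=\{i:\ Q_t<S(i)\le\sqrt2\,Q_t\}.$$
These sets are pairwise disjoint and do not contain machine $1$.

**Lemma 6.** *The bags of a heavy class $t$ can be assigned to $M_t$ so that any two jobs on the same machine $i$, with $u$ before $v$ in the reference order, satisfy $x_v-x_u\ge R_t\,p_u/s_i$. Moreover, every $i\in M_t$ has $s_i\ge T_t/(2w_t)$.*

*Proof.* Every machine has speed at most $Q_t/8$, and $S(m)>\sqrt2\,Q_t$. So the total speed of $M_t$ is at least $(\sqrt2-1-\frac18)Q_t\ge Q_t/4$. For $i\in M_t$ we have $S(i)\le T_t/2$, so $i<w_t$ and
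$$\frac{T_t}{2w_t}\le\frac{T_t-S(i)}{w_t-i}\le s_i\le\frac{S(i)}{i}\le\frac{\sqrt2\,Q_t}{i}.\tag{7}$$

Let $d_i=\lfloor\log(Q_t/(4s_i))\rfloor$. Then $1\le d_i\le h_t$, the values $d_i$ are non-decreasing in $i$, and
$$\sum_{i\in M_t}2^{-d_i}\ge\sum_{i\in M_t}\frac{4s_i}{Q_t}\ge1.$$
List the names lexicographically. Give each machine of $M_t$ in turn the next $2^{-d_i}$ fraction of the names, until none remain. As in the usual proof of Kraft's inequality [10], the names given to machine $i$ share their first $d_i$ bits.

By (7), $d_i\ge\log i-3.5$. Every power of two in $[i,w_t]$ is counted by $\ell_t$, so $\ell_t\ge h_t-\log i$. Hence $h_t-d_i+1\le\ell_t+4.5\le6\ell_t$, and
$$\lambda_{d_i}=2^{d_i}\delta_{d_i}\ge\frac{Q_t}{8s_i}\cdot\frac1{24\kappa\ell_t}=\frac{R_t}{s_i}.$$
Lemma 5(b) now gives the claim. ∎

Let $t(u)$ be the class of $u$. We start each job $v$, on the machine of its bag, at time
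$$y_v=2a_v+\sum_{u\text{ before }v}\frac{\tau_u}{R_{t(u)}},$$
where the sum is over jobs of all classes in the reference order.

**Lemma 7.** *This schedule is feasible and has makespan $O(\kappa K)$.*

*Proof.* Every job of class $t$ runs at speed at least $T_t/(2w_t)\ge U_t/(2w_t)$. For heavy classes this is Lemma 6, and for light classes it follows from $s_1\ge T_t/w_t$. So each job takes at most twice its duration in Step 2. If $u\prec v$, then $u$ comes before $v$ and $y_v-y_u\ge2(a_v-a_u)$. The precedence constraints therefore hold.

Next, let $u$ come before $v$ on the same machine $i$, and let $t=t(u)$.

- If $t$ is light, then $i=1$ and $R_t\le Q_t/8<s_1$. Hence $y_v-y_u\ge\tau_u/R_t\ge p_u/s_1$.
- If $t$ is heavy, then $v$ also belongs to $J_t$. Hence $y_v-y_u\ge(x_v-x_u)/R_t\ge p_u/s_i$ by Lemma 6.

In both cases, $u$ completes by the time $v$ starts.

By (6), Lemma 4(a) and Lemma 5(a), the makespan is at most
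$$2q+\frac32\sum_t\frac{U_t}{R_t}=2q+864\,\kappa\sum_t\ell_t\sqrt{U_t/T_t}.$$
To bound the last sum, fix a power of two $z$ and consider the classes $t$ for which $\ell_t$ counts $z$. Each of them satisfies
$$T_t\ge S(z)>Q_t\ge\tfrac13\sqrt{U_tS(z)},$$
so $U_t<9S(z)$. The budgets at least double from class to class. The contribution of $z$ is therefore at most
$$\sum_{t:\,U_t<9S(z)}\sqrt{U_t/S(z)}\le\frac3{1-2^{-1/2}}<11 .$$
There are at most $K$ choices of $z$, and $q\le K$. The makespan is thus $O(\kappa K)$. ∎

Since $\mathrm{opt}\ge1/24$ and $\kappa=O(\log K)$, we have proved the following.

**Theorem 2.** *For arbitrary precedence constraints and arbitrary speeds, there is a deterministic $O(\log m\log\log m)$-robust algorithm. Both of its stages run in polynomial time.*

## 5 Special Cases

For the rest of the paper, speeds are $0$ or $1$. We first match Theorem 1, then derive the consequences for predictions, and finally consider other objectives and preemption.

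### 5.1 A tight algorithm for the $\{0,1\}$-speed case

Fix a profile $c$ with $H(c)\le\Lambda(c)$. For $i=0,\dots,K$, set
$$P_i=\left\lceil\frac{2^i}{512\,c_i}\right\rceil,\qquad e_i=2(P_i-1)<\frac{2^i}{256\,c_i}.$$
Write $[n]=\{1,\dots,n\}$. We call maps $\pi_i:[m]\to[2^i]$, for $i=0,\dots,K$, *evasive* if the following holds. For all sets $E_i\subseteq[2^i]$ with $|E_i|\le e_i$, some bag $b$ satisfies $\pi_i(b)\notin E_i$ for every $i$.

**Lemma 8.** *If all values $\pi_i(b)$ are chosen independently and uniformly, the maps are evasive with probability at least $1/2$.*

*Proof.* If all $e_i$ are zero, there is nothing to prove. Otherwise let $P=\max_i2^i/c_i$. Then $512<P\le m$ and $\Lambda(c)=\log(2m/P)$. It suffices to consider sets with $|E_i|=e_i$.

Fix such sets. Since $1-x\ge4^{-x}$ on $[0,1/2]$, a given bag avoids all of them with probability at least
$$4^{-H(c)/256}\ge2^{-\Lambda(c)/2}=\sqrt{P/(2m)}.$$
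So the probability that no bag avoids them is at most $\exp(-\sqrt{mP/2})$.

The inequality $x\ln(e/x)\le2\sqrt x$ on $(0,1]$ gives
$$\sum_i\ln\binom{2^i}{e_i}\le\sum_i2\sqrt{e_i2^i}\le\frac{\sqrt P}{8}\sum_i2^{i/2}\le0.43\sqrt{mP}.$$
By a union bound, the maps fail to be evasive with probability at most $\exp(-0.27\sqrt{mP})<1/2$. ∎

> **Algorithm 2: Simultaneous-Realization**
>
> 1. For each $i$, compute a list schedule $\Sigma_i$ on $P_i$ machines. Keep only the processing intervals of the jobs.
> 2. Choose evasive maps $\pi_0,\dots,\pi_K$.
> 3. Consider the jobs $v$ in order of non-increasing size. Let $E_i$ be the set of values $\pi_i(\chi(u))$ over the packed jobs $u$ that overlap $v$ in $\Sigma_i$. Put $v$ into a bag $\chi(v)$ with $\pi_i(\chi(v))\notin E_i$ for every $i$.
> 4. When $k$ is revealed, let $i=\lfloor\log k\rfloor$. Assign each bag $b$ to machine $\pi_i(b)$, and run every job during its interval in $\Sigma_i$.

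**Lemma 9.** *Algorithm 2 is well defined and achieves the profile $1025\,c$.*

*Proof.* In Step 3, a packed job that overlaps $v$ is at least as long as $v$. It therefore runs at the start of $v$ or immediately before the completion of $v$. At each of these two moments, at most $P_i-1$ other jobs run in $\Sigma_i$. Hence $|E_i|\le e_i$, and a suitable bag exists.

In Step 4, overlapping jobs are on different machines by construction. The precedence constraints hold because the intervals are those of $\Sigma_i$. Since $k<2^{i+1}$, inequality (1) bounds the makespan by
$$W/P_i+D\le(1024\,c_i+1)\,\mathrm{opt}_k. \qquad∎$$

The maps depend only on $m$ and $c$, so fixing them gives a deterministic algorithm. Alternatively, one can sample the maps and restart whenever Step 3 fails. This gives the same guarantee in expected polynomial time.

If $H(c)\le C\Lambda(c)$ for some $C\ge1$, then $H(Cc)\le\Lambda(c)\le\Lambda(Cc)$, so Lemma 9 applies to the profile $Cc$. Together with Theorem 1, this gives the characterization.

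**Theorem 3.** *In the $\{0,1\}$-speed case, every achievable profile satisfies $H(c)\le C_0\Lambda(c)$, even for randomized algorithms. Conversely, if $H(c)\le C\Lambda(c)$ with $C\ge1$, then a deterministic algorithm achieves $1025\,C\,c$.*

**Corollary 1.** *The optimal robustness in the $\{0,1\}$-speed case is $\Theta(\log m/\log\log m)$. The lower bound also holds for general speeds.*

*Proof.* For the constant profile $c_i=\beta$, we have $H(c)=(K+1)/\beta$ and $\log2\beta\le\Lambda(c)<\log4\beta$. By Theorem 3, the optimal $\beta$ satisfies $\beta\log2\beta=\Theta(K)$. General speeds include speeds in $\{0,1\}$. ∎

### 5.2 Optimal use of a prediction

A prediction $\hat k$ lets the algorithm choose its profile as a function of $\hat\imath=\lfloor\log\hat k\rfloor$. For each fixed prediction, Theorem 1 still applies.

**Corollary 2.** *For $1\le\gamma\le\log m/\log\log m$, there is an $O(\gamma)$-consistent and $O(\log m/\log2\gamma)$-robust algorithm. Every $\gamma$-consistent algorithm has robustness $\Omega(\log m/\log2\gamma)$.*

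*Proof.* Set $c_{\hat\imath}=\gamma$ and $c_i=\max\{\gamma,K/\log2\gamma\}$ for $i\ne\hat\imath$. The latter value is $O(\log m/\log2\gamma)$ in the stated range. We have $\Lambda(c)\ge\log2\gamma$ and $H(c)\le1+\log2\gamma\le2\Lambda(c)$, so Theorem 3 gives the algorithm.

For the lower bound, give the prediction $\hat k=2^K$ to a $\gamma$-consistent and $\beta$-robust algorithm. Theorem 1, with $c_K=\gamma$ and $c_i=\beta$ for $i<K$, gives $K/\beta\le C_0\log4\gamma$. ∎

**Corollary 3.** *Let $g:[1,\infty)\to[1,\infty)$ be non-decreasing. A ratio $O(g(\eta))$, with a constant independent of $m$, is achievable if and only if $\sum_{\ell\ge0}1/g(2^\ell)<\infty$.*

*Proof.* Suppose that the series has a finite sum $G$. Set $c_i=g(2^{\max\{0,|i-\hat\imath|-1\}})$. If $\lfloor\log k\rfloor=i$, then $c_i\le g(\eta)$. Also $H(c)\le3G$ and $\Lambda(c)\ge1$, so Theorem 3 applies.

Conversely, suppose that the ratio $Cg(\eta)$ is achievable for every $m$, with $C\ge1$. Take $m=\hat k=2^K$. Theorem 1, with $c_i=Cg(2^{K-i})$, gives
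$$\sum_{\ell=0}^K\frac1{g(2^\ell)}\le C\,C_0\log(2Cg(1)).$$
The right side does not depend on $K$, so the series converges. ∎

### 5.3 Other objectives and preemption

Steps 2–4 of Algorithm 2 work for arbitrary schedules $\Sigma_i$ on $P_i$ machines. Setting running time aside, this gives the following extension.

**Proposition 1.** *Suppose that the jobs also have release dates, and that the objective is a non-decreasing, positively homogeneous function of the completion times. If $H(c)\le\Lambda(c)$, then the profile $4100\,c$ is achievable for this objective.*

*Proof.* Fix $i$ and take an optimal schedule on $2^{i+1}$ machines. Its cost is at most the optimum on any $k<2^{i+1}$ machines. For each integer $r$, let block $r$ consist of the jobs that complete in $(2^{r-1},2^r]$. These jobs are released by time $2^r$. They have total size at most $2^{i+1}2^r$, and their chains have size at most $2^r$.

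Let $\rho=2^{i+1}/P_i+1\le1025\,c_i$. List scheduling executes block $r$ on $P_i$ machines within $[\rho2^r,\rho2^{r+1}]$. The resulting schedule respects release dates and precedence constraints, and it multiplies each completion time by at most $4\rho$. Use it as $\Sigma_i$ in Algorithm 2. ∎

Finally, the lower bound disappears if a job can be interrupted and later resumed on the same machine.

**Proposition 2.** *With preemption, there is a $3$-robust algorithm for makespan in the $\{0,1\}$-speed case.*

*Proof.* Run every job as early as possible on unlimited machines, and let $N(x)$ be the number of jobs running at time $x$. Then $\int_0^DN(x)\,dx=W$.

Any finite family of intervals can be split into two parts whose counts differ by at most one at every point. This follows from the total unimodularity of interval matrices and Ghouila-Houri's criterion [7, 9]. Split the jobs in this way recursively, to depth $K$, and use the $2^K$ resulting groups as bags.

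Given $k$, let $i=\lfloor\log k\rfloor$ and assign each group at depth $i$ to its own machine. At time $x$, each machine has at most $\lceil N(x)/2^i\rceil$ active jobs. Stretch each interval between consecutive start or completion times by this factor, and let each machine process its job pieces in turn. The makespan is at most $W/2^i+D\le3\max\{W/k,D\}$. The quantity $\max\{W/k,D\}$ is also a lower bound on the preemptive optimum. ∎
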